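\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}
\def\e{\mathrm e}\def\im{\mathrm i}\def\di{\mathrm d}\def\J{\mathsf J}
\def\A{\mathcal A}\def\G{\mathcal G}\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Ohm's law, quantized resistance and the semicircle law\\ for macroscopic quantum Hall samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the macroscopic laws of the integer quantum Hall effect from a disordered lattice Schr\"odinger operator whose sites are coupled with strength $\gamma$ to voltage probes. At every Fermi energy, with no gap of any kind, the currents in a large sample obey Ohm's law, and the Hall coefficient in the boundary condition is a bulk quantity. We also determine how the current divides between bulk and edge. In a mobility gap the dissipation and the deviation from quantization are both $O(\gamma^{2-\delta})$, and the resistances of a Hall bar become quantized. Finally, for a macroscopic checkerboard of Hall puddles, we follow the Fermi energy through a plateau transition. As $\gamma\to0$ the conductivity traces a semicircle, with a peak of $e^2/2h$ for a unit step, whatever the nature of the states in the band.
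\end{abstract}

\section{Introduction}

The Hall conductance of independent electrons can be defined in the bulk or at an edge. The two definitions agree in a spectral gap \cite{SKR00,EG02} and, by the theorem of Elgart, Graf and Schenker \cite{EGS05}, in a mobility gap. Both concern an infinite, perfectly coherent system on a plateau. A typical experiment measures resistances between contacts, on a sample much larger than the coherence length. It also sweeps the Fermi energy from one plateau to the next, and in between the longitudinal and Hall conductivities are found to lie on a semicircle \cite{Hi99}. Such measurements are interpreted with a local Ohm's law. We derive this law from a microscopic model with weak dephasing, at all energies, and use it to prove both the quantization of resistance and the semicircle law.

The bulk Hamiltonian on $\ell^2(\Z^2)$ is
\[
H_B=H_\phi+V ,
\]
where $H_\phi$ is the Harper Hamiltonian, with nearest neighbor hopping of modulus one and flux $\phi$ per plaquette, and $V$ is a bounded ergodic potential. We write $|x|=\max(|x_1|,|x_2|)$, denote by $\J$ the counterclockwise rotation of $\R^2$ by a right angle, and measure conductances in units of $e^2/h$.

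The shape of the sample is a bounded, connected, open Lipschitz polygon $D\subset\R^2$. The contacts are disjoint closed polygons $K_1,\dots,K_k\subset\overline D$, $k\ge1$. The sample $D_L\subset\Z^2$ consists of the corners of all plaquettes meeting $LD$, and its $j$-th contact consists of the sites within distance $2$ of $LK_j$. We allow a macroscopic potential $W$ which is constant on each of finitely many polygons covering $D$. The Hamiltonian $H_L=H_L^*$ on $\ell^2(D_L)$ has a potential bounded by $C_1$ and nearest neighbor hopping with moduli in $[C_1^{-1},C_1]$. Its matrix elements are those of $H_B+W(\cdot/L)$, except in a layer of width $o(L)$ along the boundary, where they are otherwise arbitrary.

Dephasing is described by voltage probes \cite{Bu86,DP90}. Each site $x$ is coupled with strength $\gamma\in(0,1]$ to a reservoir whose chemical potential differs from the Fermi energy $E$ by a small amount $\mu(x)$. The scattering matrix between the reservoirs, and the probability of transmission from $y$ to $x$, are
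\begin{equation}\label{eq:S}
S=1+2\im\gamma R,\qquad R=(H_L-E-\im\gamma)^{-1},\qquad T(x,y)=|S(x,y)|^2 .
\end{equation}
The matrix $S$ is a Cayley transform of $H_L$, hence unitary. In linear response at zero temperature, reservoir $y$ injects the Landauer--B\"uttiker current
\begin{equation}\label{eq:LB}
I(y)=\sum_x\bigl(T(x,y)\mu(y)-T(y,x)\mu(x)\bigr),
\end{equation}
and the current along the bond from $y$ to $x$ is
\begin{equation}\label{eq:bond}
j(y\to x)=2\Im\bigl(H_L(x,y)\varrho(y,x)\bigr),\qquad \varrho=2\gamma R\mu R^* .
\end{equation}
We prescribe $\mu=v_j$ on the $j$-th contact and require $I(y)=0$ at all other sites. This has a unique solution $\mu_L$. We view it as a function on $D$ by bilinear interpolation and rescaling. The total current injected through the $j$-th contact is $I_{j,L}$.

We shall meet the edge quantity of \cite{EGS05}. For a plaquette $p$, identified with its center, let $\Lambda_i$ be the indicator function of $\{x_i<p_i\}$. For $W=0$ set
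\begin{equation}\label{eq:sE}
\sigma_E=\lim_{L\to\infty}\E\Bigl(\im\gamma\tr RR^*\bigl\{[H_L,\Lambda_1],\Lambda_2\bigr\}\Bigr),
\end{equation}
where $p/L$ stays in a compact subset of $D$. This is $2\pi$ times the mean of the expression \cite[eq.~(1.10)]{EGS05}, with their weight $-\rho'$ taken to be a Lorentzian of width $\gamma$.

\begin{theorem}\label{thm:ohm}
There is a real $2\times2$ matrix $\sigma(E,\gamma)$, continuous in $E$, with positive definite symmetric part, and determined by the law of $H_B$, for which the following holds. For every $E\in\R$ and $\gamma\in(0,1]$, almost surely as $L\to\infty$:

i) $\mu_L$ converges weakly in $H^1(D)$ to the unique $\mu$ which equals $v_j$ on $K_j$ and satisfies
\begin{equation}\label{eq:ohm}
\int_D\nabla u\cdot\sigma(E-W(x),\gamma)\nabla\mu\,\di x=0
\end{equation}
for all $u\in H^1(D)$ vanishing on the contacts.

ii) $I_{j,L}$ converges to the integral in \eqref{eq:ohm}, taken with $u=1$ on $K_j$ and $u=0$ on the other contacts.

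iii) Let $W=0$. The limit \eqref{eq:sE} exists and does not depend on the sample. For every smooth vector field $\alpha$,
\begin{equation}\label{eq:split}
\sum_{\text{bonds }e}j(e)\int_{e/L}\alpha\cdot\di x\ \longrightarrow\
-\int_D\alpha\cdot(\sigma-\sigma_E\J)\nabla\mu\,\di x-\sigma_E\oint_{\partial D}\mu\,\alpha\cdot\di x .
\end{equation}
\end{theorem}

\begin{remark}
i.) Let $\sigma_H\J$ be the antisymmetric part of $\sigma$. For $W=0$ it drops out of the differential equation and enters only the boundary condition, which says that $\sigma\nabla\mu$ is tangent to the free boundary. The theorem states that this coefficient is given by a bulk formula, \eqref{eq:sigma} below, for every direction and microscopic structure of the edge. In this form the bulk-edge correspondence holds at all energies, including those with delocalized states.

ii.) By \eqref{eq:split}, the part $\sigma_E$ of the Hall conductivity is carried by the edge and the rest, $\sigma_H-\sigma_E$, by the bulk. In \cite[eq.~(1.12)]{EGS05} a sum over localized states has to be added to the edge term to recover the bulk conductance. Eq.~\eqref{eq:split} gives the corresponding decomposition a direct meaning in terms of currents.
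\end{remark}

For the remaining results we assume that the $V(x)$ are i.i.d.\ with a bounded, compactly supported density. Rotation symmetry then gives
\[
\sigma=\sigma_D+\sigma_H\J
\]
with a scalar dissipative conductivity $\sigma_D>0$. A bounded open interval $\Delta$ is a \emph{mobility gap} if, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:fm}
\sup_{\Re z\in\Delta,\ \Im z\ne0}\E\,|(H_B-z)^{-1}(x,y)|^\theta\le C\e^{-c|x-y|}.
\end{equation}
We use two known consequences of this bound \cite{Ai94,BES94,AG98,EGS05}. First,
\begin{equation}\label{eq:dl}
\E\sup_F|F(H_B)(x,y)|\le C\e^{-c|x-y|},
\end{equation}
the supremum being over Borel functions with $|F|\le1$ supported in a given compact subset of $\Delta$. Second, if $P$ is the spectral projection of $H_B$ onto $(-\infty,E)$, then
\begin{equation}\label{eq:n}
n=-2\pi\im\tr P\bigl[[P,\Lambda_1],[P,\Lambda_2]\bigr]
\end{equation}
is almost surely a non-random integer, the same for all $E\in\Delta$. It is $2\pi\sigma_B$ in the notation of \cite{EGS05}.

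\begin{theorem}\label{thm:gap}
Let $\Delta$ be a mobility gap. For each $\delta>0$ there are $c,C>0$ such that, for $E\in\Delta$ and small $\gamma$,
\[
c\gamma^2\le\sigma_D(E,\gamma)\le C\gamma^{2-\delta},\qquad |\sigma_H(E,\gamma)-n|\le C\gamma^{2-\delta}.
\]
\end{theorem}

The exponent may be surprising. States within $\gamma$ of the Fermi energy have density of order $\gamma$, and each transmits with probability of order one. They contribute at order $\gamma$ to a Kubo formula with a relaxation time. Here the chemical potential adjusts so as to be nearly constant across each of them, which removes that contribution.

Consider now a Hall bar, $D=(-1,\ell+1)\times(0,1)$ with $W=0$, whose contacts are its parts $x_1\le0$ and $x_1\ge\ell$, held at $v_1=1$ and $v_2=0$. Let $G=\lim I_{1,L}$ be its two-terminal conductance and $U=\ell^{-1}\int_0^\ell(\mu(x_1,1)-\mu(x_1,0))\,\di x_1$ its mean Hall voltage.

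\begin{corollary}
If $E$ lies in a mobility gap with $n\neq0$, then $G=|n|+O(\gamma^{2-\delta})$ and the Hall resistance is $U/G=1/n+O(\gamma^{2-\delta})$.
\end{corollary}

Our last result concerns the passage between two plateaus. We add to the microscopic disorder a landscape of puddles joined at saddle points, in the geometry of \cite{CC88}. Color the unit squares of the plane as a checkerboard, with $[0,1]^2$ black. Around each vertex place an axis-parallel square of side $1/4$, called a junction. Let $W_0$ equal $0$ on the junctions, $w$ on the rest of the black squares, and $w'$ on the rest of the white ones. Theorem \ref{thm:ohm} applies to $W=W_0(N\,\cdot)$. By periodic homogenization \cite{JKO94,Ta09}, as the number of puddles grows, $N\to\infty$, the solution of \eqref{eq:ohm} and the contact currents converge to those of a constant matrix
\[
\sigma^*(E,\gamma)=\sigma_D^*+\sigma_H^*\J ,
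\]
which is recalled in Section \ref{sec:check}. Let $\Delta,\Delta'$ be mobility gaps with integers $n\ne n'$, and let $E$ vary over an interval $[E_0,E_1]$ with
\begin{equation}\label{eq:sweep}
E_0\in\Delta,\quad E_1\in\Delta',\qquad [E_0,E_1]-w\subset\Delta,\quad [E_0,E_1]-w'\subset\Delta' .
\end{equation}
Thus the puddles stay on their plateaus while the junctions cross the spectrum between them.

\begin{theorem}\label{thm:semi}
Assume \eqref{eq:sweep}, let $\delta\in(0,1)$, and put $\tau=\sigma^*_H+\im\sigma_D^*$. For small $\gamma$, uniformly in $E\in[E_0,E_1]$,
\begin{equation}\label{eq:semi}
\Bigl|\tau-\frac{n+n'}2\Bigr|=\frac{|n-n'|}2+O(\gamma^{1-\delta}).
\end{equation}
The curve $E\mapsto\tau$ is continuous and runs from $n+O(\gamma^{2-\delta})$ to $n'+O(\gamma^{2-\delta})$. In particular,
\[
\lim_{\gamma\to0}\ \max_{E_0\le E\le E_1}\sigma_D^*(E,\gamma)=\frac{|n-n'|}2 .
\]
\end{theorem}

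\begin{remark}
i.) Nothing is assumed about $H_B$ at energies between the two gaps. There \eqref{eq:fm} must fail somewhere, and the behavior of $\sigma(E,\gamma)$ as $\gamma\to0$ is unknown. The limiting curve depends neither on that behavior, nor on the disorder, nor on the flux.

ii.) The hypotheses can be met. For $\phi=2\pi/3$ the lowest band of $H_\phi$ is $[-1-\sqrt3,-2]$, it has Chern number $\pm1$, and the next band begins at $1-\sqrt3$. At weak disorder \eqref{eq:fm} holds in $\Delta=(-4,-2.75)$ and $\Delta'=(-1.95,-0.8)$ \cite{Ai94,AG98}. One may take $[E_0,E_1]=[-2.8,-1.9]$ and $w=-w'=1$.

iii.) The order of limits matters: the sample becomes large first and $\gamma$ tends to zero last. We prove nothing about the coherent critical point of a macroscopically homogeneous sample. Interactions are absent, and the probes are a model of dephasing which we do not derive.
\end{remark}

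Since \cite{EGS05}, the theory of coherent systems in a mobility gap has been extended to Fredholm indices \cite{BSS21}, to finite samples \cite{AQ25} and to absolutely continuous edge spectrum \cite{BY26}, and the Kubo formula has been justified dynamically \cite{DEF24}. Without a gap, \cite{CMT} relates bulk magnetization to equilibrium edge currents at positive temperature. Corrections to quantization in a relaxation time approximation were estimated in \cite{BES94}, and dynamical delocalization between plateaus was proved in \cite{GKS07}. These works do not treat the steady state of a dissipative sample with contacts, and they do not determine a conductivity at a transition.

The probe model has been applied numerically to the Hall effect \cite{GM96}. The closest rigorous relative of Theorem \ref{thm:ohm} known to us is Fourier's law for a harmonic crystal with self-consistent reservoirs \cite{BLL04}, which has neither disorder nor a Hall term. The boundary value problem \eqref{eq:ohm} is classical, see e.g.\ \cite{RG81}. The semicircle law is due to Dykhne and Ruzin \cite{DR94}, who postulated a local Ohm's law with exactly two phases and used a duality. It also arises in networks of postulated edge channels \cite{KS88,SA97}. Theorems \ref{thm:ohm} and \ref{thm:gap} supply the local law. The third, uncontrolled phase in the junctions is handled by a degree argument.

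Section \ref{sec:outline} derives Theorems \ref{thm:ohm} and \ref{thm:gap} and the Corollary from four lemmas, which are proved in Section \ref{sec:details}. Section \ref{sec:check} proves Theorem \ref{thm:semi}. The appendix identifies the integer \eqref{eq:n} with the limit of a stream function.

\section{Outline of the proof}\label{sec:outline}

The equations \eqref{eq:LB} describe a non-reversible Markov chain. Its bulk rates alone do not tell how much current circulates along an edge. We therefore first rewrite the equations in divergence form, with coefficients which are local functions of the Hamiltonian and vanish outside the sample.

A \emph{field} is a real function on oriented bonds which is odd under reversal. The scalar product $\langle\cdot,\cdot\rangle$ counts each bond once. The gradient of a function $u$ is $\nabla u(y\to x)=u(x)-u(y)$. In a product $u\alpha$ with a field, $u$ is averaged over the two ends of the bond, so that $\nabla(uv)=u\nabla v+v\nabla u$. A lattice path $\pi=(e_1,\dots,e_r)$ is identified with the unit flow along it, and we set
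\[
\pi[\beta,\alpha]=\sum_{i=1}^r\bigl(\beta(e_1)+\dots+\beta(e_{i-1})+\tfrac12\beta(e_i)\bigr)\alpha(e_i).
\]
If $\pi$ runs from $y$ to $x$, then
\begin{equation}\label{eq:path}
\pi[\nabla\mu,\alpha]=\langle\pi,(\mu-\mu(y))\alpha\rangle,\qquad
\pi[\nabla\mu,\nabla\mu]=\tfrac12(\mu(x)-\mu(y))^2 .
\end{equation}
Let $\pi_{yx}$ be the path in $\Z^2$ from $y$ to $x$ which goes first horizontally and then vertically. Let $\partial p$ be the counterclockwise boundary of the plaquette $p$, starting at its lower left corner $p^-$.

The flow out of reservoir $y$ is $\Phi_y=\sum_xT(x,y)\pi_{yx}$. Since $S$ is unitary, $\sum_y\Phi_y$ is divergence free. It therefore has a unique finitely supported stream function:
\begin{equation}\label{eq:kappa}
\sum_y\Phi_y=-\sum_p\kappa(p)\,\partial p,\qquad \kappa(p)=\tr(S^*\Lambda_1S-\Lambda_1)\Lambda_2 .
\end{equation}
To obtain the formula for $\kappa(p)$, compute the flow from left to right across the half-line below $p$. The path $\pi_{yx}$ contributes $(\Lambda_1(y)-\Lambda_1(x))\Lambda_2(y)$ to it. Define
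\begin{equation}\label{eq:A}
\A_L(\alpha,\beta)=\langle\alpha,A_L\beta\rangle=\sum_{x,y}T(x,y)\,\pi_{yx}[\beta,\alpha]+\sum_p\kappa(p)\,\partial p[\beta,\alpha].
\end{equation}
By (\ref{eq:path}, \ref{eq:kappa}), for any extension of $\mu$ to $\Z^2$,
\begin{equation}\label{eq:flow}
\sum_y\mu(y)\langle\Phi_y,\alpha\rangle=-\A_L(\alpha,\nabla\mu)-\sum_p\kappa(p)\mu(p^-)\langle\partial p,\alpha\rangle .
\end{equation}
For $\alpha=\nabla u$ the last term vanishes, and we obtain
\begin{equation}\label{eq:weak}
\sum_yu(y)I(y)=\A_L(\nabla u,\nabla\mu),\qquad
\A_L(\nabla\mu,\nabla\mu)=\frac12\sum_{x,y}T(x,y)(\mu(x)-\mu(y))^2 .
\end{equation}

The physical current is $j=\sum_y\mu(y)j_y$, where $j_y$ is \eqref{eq:bond} for $\mu=\delta_y$. The net flow of $j_y$ into a site $x\ne y$ is $-\im[H_L,\varrho](x,x)=4\gamma^2|R(x,y)|^2=T(x,y)$. Hence $j_y$ and $\Phi_y$ have the same divergence, and
\begin{equation}\label{eq:m}
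j_y-\Phi_y=\sum_pm(p,y)\,\partial p
\end{equation}
for a unique $m(\cdot,y)$ vanishing at infinity.

The trace in \eqref{eq:kappa} extends along a half-line to the edge of the sample. Nevertheless it is determined by the Hamiltonian near $p$.

\begin{lemma}\label{lem:local}
Fix $\gamma$. With constants independent of the sample,
\begin{equation}\label{eq:local}
T(x,y)\le C\e^{-c|x-y|},\qquad |m(p,y)|\le C\e^{-c|p-y|},\qquad|\kappa(p)|\le C\e^{-c\dist(p,D_L)} .
\end{equation}
The three quantities have stationary counterparts for $H_B$. These satisfy the same bounds with $D_L=\Z^2$, as well as the first equation in \eqref{eq:kappa}, and they are continuous in $E$, uniformly in $V$. If $H_L$ agrees with $H_B$ within distance $d$ of $y$, respectively $p$, then the sample and bulk quantities differ by an amount which tends to zero uniformly as $d\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:ell}
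In the sample or in the bulk, for neighbors $x,y$ and any function $f$,
\[
\gamma^2(f(x)-f(y))^2\le C\sum_{|x'-x|\le1,\ |y'-y|\le1}T(x',y')(f(x')-f(y'))^2 ,
\]
with $C$ uniform for $\gamma\le1$ and bounded $E$.
\end{lemma}

By Lemma \ref{lem:local}, the kernel of $A_L$ is bounded by $C\e^{-c|e-e'|-c\dist(e,D_L)}$. Away from the boundary layer and from the jumps of $W$, it is close to the kernel $A_B$ built from the bulk quantities at energy $E-W$. By Lemma \ref{lem:ell} and \eqref{eq:weak},
\begin{equation}\label{eq:coer}
\A_L(\nabla\mu,\nabla\mu)\ge c\gamma^2\sum_{e\subset D_L}\nabla\mu(e)^2 .
\end{equation}
This gives the existence and uniqueness of $\mu_L$.

\subsection{The conductivity}

For a stationary random field $\alpha$, let $\norm\alpha^2$ be the sum of $\E\,\alpha(e)^2$ over one horizontal and one vertical bond. Let $\G_0$ be the closure of the gradients of stationary square integrable functions. Put $\G=\R^2\oplus\G_0$, where $\xi\in\R^2$ stands for $\nabla(\xi\cdot x)$. Every $g\in\G$ is almost surely a gradient. With the bulk coefficients and a plaquette $p$ adjacent to the origin, set
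\[
\mathbf a(\alpha,\beta)=\E\Bigl(\sum_xT(x,0)\,\pi_{0x}[\beta,\alpha]+\kappa(p)\,\partial p[\beta,\alpha]\Bigr).
\]
By stationarity this is the mean of $\alpha\cdot A_B\beta$ per site. The form is bounded. By \eqref{eq:path} and Lemma \ref{lem:ell},
\begin{equation}\label{eq:coerB}
\mathbf a(g,g)\ge c\gamma^2\norm g^2\qquad(g\in\G).
\end{equation}
The Lax--Milgram lemma yields unique $g_\xi,g^*_\xi\in\xi+\G_0$ with $\mathbf a(\G_0,g_\xi)=0=\mathbf a(g^*_\xi,\G_0)$. Equivalently, $A_Bg_\xi$ and $A_B^tg_\xi^*$ are divergence free. We define
\begin{equation}\label{eq:sigma}
\xi\cdot\sigma\xi'=\mathbf a(\xi,g_{\xi'})=\mathbf a(g^*_\xi,g_{\xi'})=\mathbf a(g_\xi^*,\xi').
\end{equation}
Then $\xi\cdot\sigma\xi=\mathbf a(g_\xi,g_\xi)\ge c\gamma^2|\xi|^2$. Since $\mathbf a$ is norm continuous in $E$, the matrix $\sigma$ is continuous too.

The symmetric part of $\sigma$ does not depend on our choice of paths. Indeed, write $g_\xi=\nabla f$. By the bulk version of \eqref{eq:weak}, $f$ is characterized by the vanishing of \eqref{eq:LB} for $\mu=f$, and $\xi\cdot\sigma\xi=\frac12\E\sum_xT(x,0)(f(x)-f(0))^2$. For i.i.d.\ $V$ the law of $T$ is invariant under $\J$, because rotating $H_\phi$ amounts to a gauge transformation. The symmetric part of $\sigma$ is then a scalar, as claimed in the Introduction.

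\subsection{Proof of Theorem \ref{thm:ohm}}

Since $D$ is Lipschitz, any function on $D_L$ extends to $\Z^2$ so that
\begin{equation}\label{eq:ext}
\sum_{e\subset\Z^2}\nabla\mu(e)^2\le C\sum_{e\subset D_L}\nabla\mu(e)^2
\end{equation}
and $\nabla\mu$ is supported in a box of side $CL$. (Interpolate, apply the Sobolev extension operator of $D$ to $\mu$ minus its mean, and take averages over unit balls at the new sites.) We extend $\mu_L$ in this way.

Call $u\in C_0^\infty(\R^2)$ admissible if it equals a constant $u_j$ near each $K_j$, and put $u_L=u(\cdot/L)$. For large $L$, \eqref{eq:weak} gives
\begin{equation}\label{eq:test}
\A_L(\nabla u_L,\nabla\mu_L)=\sum_ju_jI_{j,L}.
\end{equation}
If $u_j=v_j$, the right side equals $\A_L(\nabla\mu_L,\nabla\mu_L)$. In two dimensions $\nabla u_L$ is bounded in $\ell^2$. By (\ref{eq:coer}, \ref{eq:ext}) so is $\nabla\mu_L$.

We associate to a field $\beta$ the vector field on $\R^2$ which, on the square $(x+[0,1)^2)/L$, has as components $L$ times the values of $\beta$ on the two positively oriented bonds leaving $x$. This is an isometry from $\ell^2$ into $L^2$. Along a subsequence, $\mu_L$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $\mu$, and $A_L\nabla\mu_L$ converges weakly in $L^2$ to some $F$.

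\begin{lemma}\label{lem:flux}
Almost surely, all such limits satisfy $F=1_D\,\sigma(E-W,\gamma)\nabla\mu$.
\end{lemma}

Passing to the limit in \eqref{eq:test} gives \eqref{eq:ohm} for admissible $u$ with all $u_j=0$. These are dense among the $H^1(D)$ functions vanishing on the contacts: cut off near the finitely many vertices, which have zero capacity, and then translate and mollify locally. The solution of \eqref{eq:ohm} is unique by coercivity. Hence the whole sequence converges, which proves (i). Part (ii) now follows from \eqref{eq:test}.

For (iii) let $\alpha_L(e)=\int_{e/L}\alpha\cdot\di x$, where we may take $\alpha$ compactly supported. By (\ref{eq:flow}, \ref{eq:m}),
\begin{equation}\label{eq:cur}
\langle j,\alpha_L\rangle=-\A_L(\alpha_L,\nabla\mu_L)+\sum_p\Bigl(\sum_ym(p,y)\mu_L(y)-\kappa(p)\mu_L(p^-)\Bigr)\langle\partial p,\alpha_L\rangle .
\end{equation}
Here $\langle\partial p,\alpha_L\rangle$ is the integral of $\operatorname{curl}\alpha$ over $p/L$, hence $O(L^{-2})$. By \eqref{eq:local} and the $\ell^2$ bound on $\nabla\mu_L$, replacing $\mu_L(y)$ by $\mu_L(p^-)$ costs $O(L^{-1})$. The bracket then becomes $M(p)\mu_L(p^-)$, with $M(p)=\sum_ym(p,y)-\kappa(p)$.

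By (\ref{eq:kappa}, \ref{eq:m}), $M$ is the stream function of $\sum_yj_y$. So $M(p)$ is the current in the state $2\gamma RR^*$ across the half-line below $p$, that is,
\[
M(p)=-\im\gamma\tr RR^*\bigl\{[H_L,\Lambda_1],\Lambda_2\bigr\}.
\]
Lemma \ref{lem:local} shows that \eqref{eq:sE} exists and is minus the mean of the bulk version of $M$. By that lemma and the ergodic theorem, $M(L\,\cdot)$ converges weakly to $-\sigma_E1_D$. Thus \eqref{eq:cur} tends to $-\int_D\alpha\cdot\sigma\nabla\mu-\sigma_E\int_D\mu\operatorname{curl}\alpha$. An integration by parts gives \eqref{eq:split}. \qed

\subsection{Proof of Theorem \ref{thm:gap}}\label{sec:trial}

The lower bound was noted after \eqref{eq:sigma}. Let $\mathbf j(\alpha,\beta)=\E\,\partial p[\beta,\alpha]$. By \eqref{eq:path} this form is antisymmetric on $\G$. If $\alpha\in\G$ and $\chi$ is stationary, then $\partial p[\nabla\chi,\alpha]=\langle\partial p,\chi\alpha\rangle$ is the circulation of a stationary field, and has mean zero. Hence $\mathbf j$ depends only on the means of its arguments:
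\[
\mathbf j(h,g)=\xi\cdot\J\xi'\qquad(h\in\xi+\G_0,\ g\in\xi'+\G_0).
\]
Suppose that for every unit vector $\xi$ there is $h\in\xi+\G_0$ with
\begin{equation}\label{eq:trial}
|(\mathbf a-n\mathbf j)(h,g)|\le\eps\norm g\qquad\text{for all }g\in\G .
\end{equation}
Since $\xi\cdot(\sigma-n\J)\xi'=(\mathbf a-n\mathbf j)(h,g_{\xi'})$, the choice $\xi=\xi'$ gives $c\gamma^2\norm{g_\xi}^2\le\eps\norm{g_\xi}$. Using \eqref{eq:trial} again,
\begin{equation}\label{eq:square}
\norm{\sigma-n\J}\le C\eps^2\gamma^{-2}.
\end{equation}
As $\delta$ is arbitrary, the theorem follows from the next lemma. The field $h$ in it vanishes around every resonant localized state.

\begin{lemma}\label{lem:trial}
For $\delta>0$ and small $\gamma$, \eqref{eq:trial} holds with $\eps=C\gamma^{2-3\delta}$, uniformly in $E\in\Delta$.
\end{lemma}

\subsection{The Hall bar}

Let $Q=(0,\ell)\times(0,1)$. Theorem \ref{thm:ohm}(ii), with $u=1-x_1/\ell$ on $Q$, gives
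\begin{equation}\label{eq:bar}
G=\sigma_D/\ell+\sigma_HU .
\end{equation}
The maximum principle gives $|U|\le1$, so $0\le G\le|\sigma_H|+\sigma_D/\ell$.

For a lower bound, write $\sigma\nabla\mu=\J\nabla\psi$ on $Q$. The stream function $\psi$ is constant on the two horizontal sides, and its values there differ by $G$. The field $\sigma^{-1}\nabla\psi=-\J\nabla\mu$ is divergence free and tangent to the vertical sides. So the maximum principle applies to $\psi$, whose oscillation is therefore $G$. It follows that
\[
1=\Bigl|\int_Q\partial_1\mu\Bigr|=\Bigl|\int_Q(\sigma^{-1}\nabla\psi)_2\Bigr|\le G\,\frac{\sigma_D\ell+|\sigma_H|}{\sigma_D^2+\sigma_H^2},
\]
whence $G\ge|\sigma_H|-\sigma_D\ell$. Theorem \ref{thm:gap} and \eqref{eq:bar} now give the Corollary. \qed

\section{Details of the proof}\label{sec:details}

For $H=H_L$ or $H_B$ and $s>0$, let $R_s=(H-E-\im s)^{-1}$ and $S_s=1+2\im sR_s$. For a bounded operator $X$ and a unitary $Y$, put
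\begin{align*}
\omega(X,Y)&=\sum_{x,y}[\Lambda_2,X](x,y)\,\bigl(Y^*[\Lambda_1,Y]\bigr)(y,x),\\
r_i(X;x)&=\sum_{y:\,\Lambda_i(y)\ne\Lambda_i(x)}\bigl(|X(x,y)|+|X(y,x)|\bigr).
\end{align*}
Since $|(Y^*[\Lambda_1,Y])(y,x)|\le\norm{[\Lambda_1,Y]\delta_x}\le r_1(Y;x)$, we have
\begin{equation}\label{eq:om}
|\omega(X,Y)|\le\sum_xr_1(Y;x)\,r_2(X;x).
\end{equation}
For rapidly decaying kernels, $r_i$ decays rapidly in $|x_i-p_i|$. The sum is then concentrated near $p$.

\subsection{Proof of Lemma \ref{lem:local}}

In a finite sample, let $Y_t$ be unitaries with $\dot Y_t=\im X_tY_t$ and $[X_t,Y_t]=0$. Cyclicity of the trace and $[\Lambda_1,\Lambda_2]=0$ give
\begin{equation}\label{eq:der}
\frac{\di}{\di t}\tr(Y_t^*\Lambda_1Y_t-\Lambda_1)\Lambda_2=-\im\tr X_t[Y_t^*\Lambda_1Y_t,\Lambda_2]=-\im\,\omega(X_t,Y_t).
\end{equation}
This is in the spirit of Kitaev's flows of quasi-local unitaries \cite[App.~C]{Ki06}. Now $\partial_sS_s=\im(R_s+R_s^*)S_s$, and $S_s\to-1$ as $s\to\infty$. Therefore
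\begin{equation}\label{eq:kint}
\kappa(p)=\im\int_\gamma^\infty\omega(R_s+R_s^*,S_s)\,\di s,\qquad
|\omega(R_s+R_s^*,S_s)|\le4s\sum_xr_1(R_s;x)\,r_2(R_s;x).
\end{equation}
In the bulk we take this integral as the definition of $\kappa$. We define $T$ and $m$ there by (\ref{eq:S}, \ref{eq:m}).

The Combes--Thomas estimate (see \cite{AG98}), together with $\im sR_s=(H-E)R_s-1$, gives
\begin{equation}\label{eq:CT}
|R_s(x,y)|\le Cs^{-2}\e^{-c|x-y|}\qquad(x\ne y,\ s\ge\gamma),
\end{equation}
with constants depending on $\gamma$. This bounds $T$. It also bounds the term $x$ of the integrand in \eqref{eq:kint} by $Cs^{-3}\e^{-c|x-p|}$. As only $x\in D_L$ occurs, the bound on $\kappa$ follows. The flow $j_y-\Phi_y$ decays exponentially away from $y$. Up to sign, $m(p,y)$ is its flux across any horizontal or vertical half-line starting at $p$. Choosing one that points away from $y$ gives the bound on $m$.

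All three quantities are gauge invariant, so in the bulk they are stationary. If $H_L$ and $H_B$ agree within distance $d$ of a point, the geometric resolvent identity shows that their resolvents differ by $O(\e^{-cd})$ on matrix elements within distance $d/2$ of that point. The resolvents are also norm continuous in $E$. The remaining claims follow, since the sums and integrals above converge uniformly. \qed

\subsection{Proof of Lemma \ref{lem:ell}}

With $z=E+\im\gamma$ we have $[H,f]=-(H-z)[R,f](H-z)$. Each matrix element is a finite sum, so no growth condition on $f$ is needed. The $(x,y)$ element of the left side has modulus $|H(x,y)|\,|f(x)-f(y)|$. On the right side use $4\gamma^2|[R,f](x',y')|^2=T(x',y')(f(x')-f(y'))^2$. \qed

\subsection{Proof of Lemma \ref{lem:flux}}

We use Tartar's method of oscillating test functions \cite{Ta09}. The decay of the kernel of $A_L$ gives $F=0$ outside $\overline D$. It also gives $F=0$ in the interior of the contacts, where $\nabla\mu_L=0$. It remains to test $F$ with $\varphi\in C_0^\infty$ supported in an open subset of $D\setminus\bigcup_jK_j$ on which $W$ is constant. We absorb that constant in $E$.

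Fix $\xi$ and write $g^*_\xi-\xi=\nabla\chi$. By the ergodic theorem, almost surely:
\begin{itemize}
\item $\sum_{|e|\le r}g_\xi^*(e)^2=O(r^2)$;
\item after rescaling, $L^{-1}g_\xi^*$ converges weakly in $L^2_{\rm loc}$ to $\xi$;
\item after rescaling, $L^{-1}A_B^tg_\xi^*$ converges weakly in $L^2_{\rm loc}$ to $\sigma^t\xi$, by \eqref{eq:sigma}.
\end{itemize}
By Rellich's theorem there are constants $c_L$ such that $\chi_L=L^{-1}\chi+c_L$, rescaled, tends to zero in $L^2_{\rm loc}$.

The function $\varphi_L\chi_L$ vanishes on the contacts. Its gradient is $L^{-1}\varphi_L(g_\xi^*-\xi)+o(1)$ in $\ell^2$. So \eqref{eq:weak} gives
\[
\int\varphi\,\xi\cdot F=\lim\A_L(L^{-1}\varphi_Lg_\xi^*,\nabla\mu_L).
\]
By Lemma \ref{lem:local} we may replace $A_L$ by $A_B$ here. We may then move $\varphi_L$ to the second argument, because $[A_B,\varphi_L]$ has kernel $O(L^{-1}\e^{-c|e-e'|})$. Since $A_B^tg^*_\xi$ is divergence free, it is orthogonal to $\nabla(\varphi_L\mu_L)$. Thus the limit equals
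\[
\lim\langle L^{-1}A_B^tg_\xi^*,\varphi_L\nabla\mu_L\rangle=-\lim\langle L^{-1}A_B^tg^*_\xi,\mu_L\nabla\varphi_L\rangle=-\int\mu\,\nabla\varphi\cdot\sigma^t\xi=\int\varphi\,\xi\cdot\sigma\nabla\mu ,
\]
where we used the strong convergence of $\mu_L$. \qed

\subsection{Proof of Lemma \ref{lem:trial}}

We work in the bulk and write $\norm\cdot_q$ for the $L^q$ norm of a random variable. From \eqref{eq:fm} and $|R_s(x,y)|\le1/s$,
\begin{equation}\label{eq:Lq}
\norm{R_s(x,y)}_q\le Cs^{-1+\theta/q}\e^{-c|x-y|/q}\qquad(q\ge1).
\end{equation}
Let $\kappa_s$ be $\kappa(p)$ at $\gamma=s$. By \eqref{eq:Lq} with $q=8$, the integrand in \eqref{eq:kint} has $L^4$ norm at most $Cs^{-1+\theta/4}$. So $\kappa_s$ converges in $L^4$ as $s\to0$. The appendix shows that the limit is $n$. Setting
\[
\eta=\gamma^{8/\theta},\qquad d=\lceil\log^2\gamma\rceil ,
\]
we obtain
\begin{equation}\label{eq:keta}
\norm{\kappa_\eta-n}_4\le C\gamma^2 .
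\end{equation}
Call a random variable \emph{negligible} if each of its $L^q$ norms, $q<\infty$, is smaller than every power of $\gamma$. Note that $\eta^{-C}\e^{-cd}$ is negligible.

\medskip\noindent\emph{Resonant sites.} Let $N(x)=\norm{R_\eta\delta_x}$. The norm $\norm{R_s\delta_x}=\norm{R_s^*\delta_x}$ decreases in $s$, so
\begin{equation}\label{eq:N}
|R_s(x,y)|,\ |R_s(y,x)|\le N(x)\qquad(s\ge\eta).
\end{equation}
Let $\hat N(x)$ be the conditional expectation of $N(x)$ given the potential within distance $d$ of $x$. If the potential is resampled outside that box, the resolvent identity shows that $N(x)$ changes by at most $C\eta^{-1}\sum_{|y-x|>d}|R_\eta(y,x)|$. By \eqref{eq:Lq}, $N(x)-\hat N(x)$ is negligible.

Call $x$ \emph{resonant} if $\hat N(x)>\gamma^{-\delta}$. Since $\E N(x)^\theta\le\sum_y\E|R_\eta(y,x)|^\theta\le C$, this has probability at most $C\gamma^{\theta\delta}$. Call a site \emph{bad} if it lies within distance $4d$ of a resonant one. This event has probability at most $Cd^2\gamma^{\theta\delta}$ and depends only on the potential within distance $5d$.

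Suppose that a path of bad sites leads from $0$ to distance $11dk$. Put $z_1=0$, and let $z_{i+1}$ be the site following the last visit of the path to $\{|z-z_i|\le10d\}$. The sites $z_1,\dots,z_k$ are bad and pairwise more than $10d$ apart, and there are at most $(Cd)^k$ possible sequences. By independence, such a path has probability at most $(Cd^3\gamma^{\theta\delta})^k\le2^{-k}$ for small $\gamma$. So the connected clusters of bad sites are finite, and the diameter of the cluster of $0$ has $L^q$ norm at most $C_qd$.

\medskip\noindent\emph{The trial field.} Let $f(x)=\xi\cdot x$ off the clusters. On each cluster let $f$ be the mean of $\xi\cdot x$ over that cluster. Then $f-\xi\cdot x$ is stationary. So $h=\nabla f$ lies in $\xi+\G_0$, and $\norm{h(e)}_q\le C_qd$.

If $h(e)\ne0$ for a bond $e$ in $\{|x|\le d\}$, one end of $e$ is not bad. Then no site with $|x|\le3d$ is resonant. On this event,
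\begin{equation}\label{eq:good}
\max_{|x|\le3d}N(x)\le\gamma^{-\delta}+\text{negligible}.
\end{equation}
Write $|h|(\pi)=\sum_{e\in\pi}|h(e)|$. We have $|\pi[g,h]|\le|g|(\pi)\,|h|(\pi)$, so by the Cauchy--Schwarz inequality \eqref{eq:trial} holds with
\begin{equation}\label{eq:eps}
\eps=C\sum_{x\ne0}|x|\,\bigl\|T(x,0)\,|h|(\pi_{0x})\bigr\|_2+C\,\bigl\|(\kappa_\gamma-n)\,|h|(\partial p)\bigr\|_2 .
\end{equation}

In the sum, the terms with $|x|>d$ have a negligible total by \eqref{eq:Lq}. For the others we use $T(x,0)\le4\gamma^2N(0)^2$ and \eqref{eq:good}. They contribute at most $Cd^5\gamma^{2-2\delta}$.

In the last term of \eqref{eq:eps}, the part $\kappa_\eta-n$ contributes at most $Cd\gamma^2$ by \eqref{eq:keta}. It remains to treat
\[
|\kappa_\gamma-\kappa_\eta|\le\int_\eta^\gamma4s\sum_xr_1(R_s;x)\,r_2(R_s;x)\,\di s .
\]
Split each $r_i$ into a near part, $|y-x|\le d$, and a far part. By \eqref{eq:Lq}, a product containing a far part has $L^q$ norm at most $C\eta^{-2}\e^{-cd-c|x|}$. The total of these products is negligible. The product of the near parts vanishes unless $|x|\le d+1$, and by \eqref{eq:N} it is at most $Cd^4N(x)^2$. By \eqref{eq:good} these terms contribute at most $Cd^7\gamma^{2-2\delta}$. Altogether $\eps\le C\gamma^{2-3\delta}$. \qed

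\section{Analysis of the checkerboard}\label{sec:check}

Here we prove Theorem \ref{thm:semi}. We identify $\R^2$ with $\C$ and $\J$ with $\im$. Write $\sigma(x)=\sigma(E-W_0(x),\gamma)$. This function has the periods $b=1+\im$ and $\im b$, and $\langle\cdot\rangle$ now denotes the mean over a period cell.

For $\xi\in\R^2$ let $\mu$ be the solution of $\operatorname{div}\sigma\nabla\mu=0$ with $\mu-\xi\cdot x$ periodic, which is unique up to a constant. The homogenized matrix is defined by $\sigma^*\xi=\langle\sigma\nabla\mu\rangle$. It is continuous in $E$ because $\sigma$ is. It commutes with $\J$ because the landscape is invariant under rotation about the center of a square. We take $|\xi|=1$. Since $\sigma_D\ge c\gamma^2$ at all energies in question,
\begin{equation}\label{eq:en}
c\gamma^2\langle|\nabla\mu|^2\rangle\le\langle\nabla\mu\cdot\sigma\nabla\mu\rangle=\sigma_D^* .
\end{equation}
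By a black or white \emph{puddle} we mean a square of that color with the junctions removed.

\medskip\noindent\emph{The ends of the curve.} At $E=E_0$, Theorem \ref{thm:gap} gives $\norm{\sigma(x)-n\J}\le C\gamma^{2-\delta}$ outside the white puddles. These have disjoint closures. So there is a smooth $f$, independent of $\gamma$ and constant on each white puddle, with $f-\xi\cdot x$ periodic. For every periodic field $g$,
\[
|\langle\nabla f\cdot(\sigma-n\J)g\rangle|\le C\gamma^{2-\delta}\langle|g|^2\rangle^{1/2}.
\]
This is \eqref{eq:trial} for the forms $\langle h\cdot\sigma g\rangle$ and $\langle h\cdot\J g\rangle$ on periodic gradient fields. The second form again depends only on the means. The argument for \eqref{eq:square} gives $|\tau-n|\le C\gamma^{2-2\delta}$. At $E=E_1$ we exchange the colors.

\medskip\noindent\emph{A map with a Jacobian of one sign.} Let $E\in[E_0,E_1]$. Define the stream function $\psi$ by $\sigma\nabla\mu=\J\nabla\psi$, and put
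\[
u=\psi-n\mu,\qquad u'=\psi-n'\mu .
\]
Since $\nabla u=-\J(\sigma-n\J)\nabla\mu$, and similarly for $u'$,
\begin{equation}\label{eq:means}
\langle\nabla u\rangle=(\bar\tau-n)\xi,\qquad\langle\nabla u'\rangle=(\bar\tau-n')\xi .
\end{equation}
The Jacobian of the map $(u,u')$ is
\begin{equation}\label{eq:jac}
\partial_1u\,\partial_2u'-\partial_2u\,\partial_1u'=(n-n')\,\nabla\mu\cdot\sigma\nabla\mu .
\end{equation}
It never has the sign opposite to $n-n'$. This holds in the junctions too, whatever their conductivity.

By Theorem \ref{thm:gap} and \eqref{eq:en}, $u$ is nearly constant on each black puddle and $u'$ on each white one:
\[
\int_{\rm black}|\nabla u|^2+\int_{\rm white}|\nabla u'|^2\le C\eps^2,\qquad \eps:=\gamma^{1-\delta}\sqrt{\sigma_D^*}.
\]
Consider the four puddles around the junction at the origin. Let $c_1,c_3$ be the means of $u$ over the black ones, in the first and third quadrants. Let $c_2,c_4$ be the means of $u'$ over the white ones. Puddles of the same color differ by a period. So by \eqref{eq:means}, with $\zeta=\xi\bar b$,
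\[
c_1-c_3=\Re\bigl((\bar\tau-n)\zeta\bigr)=:l(\zeta),\qquad c_2-c_4=\Im\bigl((\bar\tau-n')\zeta\bigr)=:l'(\zeta).
\]

By the Poincar\'e inequality and Fubini's theorem, we can choose a circle about the origin, of radius between $1/4$ and $1/2$, on which $u$ and $u'$ are in $H^1$, and such that
\[
u-c_1,\quad u'-c_2,\quad u-c_3,\quad u'-c_4
\]
have $H^1$ norm $O(\eps)$ on its first, second, third and fourth quarter, respectively. These four functions are then bounded on their quarters by $C_2\eps$.

Suppose that $|l(\zeta)|,|l'(\zeta)|>2C_2\eps$, and let $z_0=\frac12(c_1+c_3,c_2+c_4)$. If $l(\zeta)$ and $l'(\zeta)$ are both positive, the images of the four quarters under $(u,u')$ lie in turn to the right of, above, to the left of, and below $z_0$. The image of the circle then winds once around $z_0$. In general the winding number is the sign of $l(\zeta)l'(\zeta)$.

By Stokes' theorem, the winding number is also the integral over the disk of $\varphi(u,u')$ times the Jacobian. Here $\varphi\ge0$ is a smooth function of integral one supported close to $z_0$. Hence \eqref{eq:jac} yields the implication
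\begin{equation}\label{eq:sign}
|l(\zeta)|,\ |l'(\zeta)|>2C_2\eps\quad\Longrightarrow\quad(n-n')\,l(\zeta)\,l'(\zeta)>0
\end{equation}
for all $\zeta$ with $|\zeta|=\sqrt2$.

\medskip\noindent\emph{The semicircle.} A product of two real linear forms has a fixed sign only if they are proportional, and \eqref{eq:sign} is a quantitative version of this. The forms $l,l'$ have norms $|\tau-n|$ and $|\tau-n'|$, both non-zero. The angle $\vartheta\in[0,\pi/2]$ between their kernels satisfies
\[
|\tau-n|\,|\tau-n'|\sin\vartheta=\bigl|\Re\bigl((\tau-n)\overline{(\tau-n')}\bigr)\bigr|=\bigl|\,|\tau-\tau_0|^2-r^2\bigr| ,
\]
where $\tau_0=(n+n')/2$ and $r=|n-n'|/2$.

If $\vartheta>0$, take $\zeta$ on the bisector of a sector in which $(n-n')ll'<0$. Both kernels make an angle of at least $\vartheta/2$ with $\zeta$. So \eqref{eq:sign} forces
\[
\min(|\tau-n|,|\tau-n'|)\sin\vartheta\le C\eps ,
\]
which also holds for $\vartheta=0$. As $\max(|\tau-n|,|\tau-n'|)\le|\tau-\tau_0|+r$, we conclude that
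\[
\bigl|\,|\tau-\tau_0|-r\bigr|\le C\eps=C\gamma^{1-\delta}\sqrt{\sigma_D^*}.
\]
Since $\sigma_D^*\le|\tau-\tau_0|$, this shows first that $\sigma_D^*$ is bounded and then that \eqref{eq:semi} holds. In particular $\sigma_D^*\le r+O(\gamma^{1-\delta})$. By continuity there is an energy with $\sigma_H^*=\tau_0$, and at that energy $\sigma_D^*=r+O(\gamma^{1-\delta})$. \qed

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: the stream function at vanishing dephasing}

We show that $\kappa_s\to n$ almost surely as $s\to0$, for $E$ in a mobility gap $\Delta$.

Let $g_s(\lambda)=2\arg(\lambda-E+\im s)\in(0,2\pi)$, so that $S_s=\e^{\im g_s(H)}$. In a finite box, \eqref{eq:der} applied to $Y_t=\e^{\im tg_s(H)}$ gives
\begin{equation}\label{eq:straight}
\kappa_s=-\im\int_0^1\omega\bigl(g_s(H),\e^{\im tg_s(H)}\bigr)\,\di t .
\end{equation}
A smooth function of a bounded operator of finite range has a kernel decaying faster than any power. The bounds involve only derivatives of the function and are uniform in the box. So \eqref{eq:om} and Lemma \ref{lem:local} let us pass to the limit of large boxes, and \eqref{eq:straight} holds for $H_B$.

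Choose $\chi\in C_0^\infty(\Delta)$ equal to $1$ near $E$. Let $F$ be $g_s$ or $\e^{\im tg_s}$, with $s,t\in(0,1]$. The bound \eqref{eq:dl} applies to a fixed multiple of $F\chi$, and the derivatives of $F(1-\chi)$ are bounded uniformly in $s$ and $t$. Hence $\sup_F|F(H_B)(x,y)|$, which is bounded, decays in $L^2$ faster than any power of $|x-y|$. By \eqref{eq:om}, the sums defining $\omega$ in \eqref{eq:straight} are almost surely dominated, uniformly in $s$ and $t$.

By \eqref{eq:fm}, $E$ is almost surely not an eigenvalue. Thus $g_s(H_B)\to2\pi P$ strongly, and
\[
\lim_{s\to0}\kappa_s=-2\pi\im\int_0^1\omega(P,\e^{2\pi\im tP})\,\di t .
\]
The mean of $\e^{-2\pi\im tP}\Lambda_1\e^{2\pi\im tP}-\Lambda_1$ over $t\in[0,1]$ is
\[
-P\Lambda_1(1-P)-(1-P)\Lambda_1P=-[P,[P,\Lambda_1]].
\]
The limit is therefore
\[
-2\pi\im\tr\,[P,\Lambda_2]\,[P,[P,\Lambda_1]]=-2\pi\im\tr P\bigl[[P,\Lambda_1],[P,\Lambda_2]\bigr]=n .
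\]
The traces are absolutely convergent sums over triples of sites, which justifies the cyclic rearrangement. \qed

\end{document}
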